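\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{A short proof of finite time blow-up and condensation for the bosonic Nordheim equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} The Nordheim equation governs the momentum distribution of a dilute, spatially homogeneous Bose gas. Escobedo and Vel\'azquez proved that its bounded isotropic solutions blow up in finite time when enough particles have small energy. We give a short, self-contained proof of this theorem, with explicit constants. It rests on a Riccati inequality for the moment associated with the test function $(r-\e)_+$. The same argument gives finite time condensation for weak solutions.

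\section{Introduction}

In a homogeneous and isotropic gas of bosons, the occupation number $f(t,\e)$ of the states of energy $\e\ge0$ evolves according to the Nordheim equation (cf. \cite{Nor}, \cite{ST}):
\begin{align}
\partial_t f_1&=\int_0^\infty\!\!\int_0^\infty W\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big]\,d\e_3\,d\e_4, \label{eq}\\
W&=\frac{\Phi}{\sqrt{\e_1}},\qquad \Phi=\min_{1\le j\le4}\sqrt{\e_j},\qquad \e_1+\e_2=\e_3+\e_4. \label{ker}
\end{align}
Here $f_j=f(t,\e_j)$, and $\Phi=0$ if one of the energies is negative. The density of particles in the energy variable, the mass and the energy are
\[
g=\sqrt\e\,f,\qquad M=\int_0^\infty g\,d\e,\qquad E=\int_0^\infty \e\, g\,d\e .
\]
In \cite{EV1} there is a factor $8\pi^2/\sqrt2$ on the right of \eqref{eq} and a factor $4\pi\sqrt2$ in $g$, $M$ and $E$. Omitting them changes only the units.

Without its cubic terms, \eqref{eq} is the Boltzmann equation for hard spheres, whose solutions remain bounded (cf. \cite{Ca}). The cubic terms favour collisions into states that are already occupied. Numerical and formal studies predicted that they make $f$ unbounded in finite time, and that $g$ then acquires a Dirac mass at $\e=0$, the Bose--Einstein condensate (cf. \cite{JPR}, \cite{ST}).

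Blow-up and condensation were proved by Escobedo and Vel\'azquez in \cite{EV1}, and extended to all supercritical values of $M$ and $E$ in \cite{EV2}. The starting point is a monotonicity property found by X.~Lu: the cubic terms do not decrease $\int\varphi g$ if $\varphi$ is convex (cf. \cite{Lu2} and \cite[Section 4]{EV1}). The difficulty is that these terms vanish when $g$ is a Dirac mass at a positive energy. For this reason the proof in \cite{EV1} uses a measure-theoretic alternative between spread and peaked distributions. It counts triples of particles in the first case, builds time-dependent test functions in the second, and estimates the set of times at which each case occurs. Further condensation results, which use the test functions $(1-\e/r)_+^p$, are due to Lu and to Cai and Lu (cf. \cite{Lu2}, \cite{Lu3}, \cite{CL1}, \cite{CL2}). In \cite{CL1} an iteration removes all assumptions on the data near the origin.

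The argument closest to ours, and the simplest we know of, is that of Luo and Liu \cite{LL}. It concerns measure solutions, for a class of kernels that includes \eqref{ker}. They consider one dyadic shell of energies at a time, use the quadratic terms to create particles below the shell and the cubic terms to multiply them, and then add up the shells. We use the same scheme. Their test functions are truncated exponentials with two parameters adjusted to each scale, and the truncation produces an error that has to be absorbed. They combine the resulting linear inequalities by sorting the scales, at each time, into complete and incomplete ones, and differentiating a weighted sum of truncated logarithms.

Our observation is that none of these devices is needed if one tests with $(r-\e)_+$ and keeps the inequality nonlinear. Let
\begin{equation}\label{Um}
U_r(t)=\int_0^\infty(r-\e)_+\,g(t,\e)\,d\e,\qquad m_r(t)=\int_r^{2r}g(t,\e)\,d\e .
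\end{equation}
Lu's monotonicity and two applications of the Cauchy--Schwarz inequality give, for $r\le1$ and a constant $\lambda=\lambda(M,E)$,
\[
U_r'\ \ge\ \frac{m_r^2}{4Mr^2}\Big(U_r^2+\frac M2\,r^{7/2}\Big)-\lambda U_r .
\]
This holds whether $g$ is spread or peaked. Since the arctangent is bounded, it implies $\int_0^T m_r^2\,dt\le Cr^{1/4}$. Summing a geometric series, we find that the mass in $(0,2\rho]$ is at most $C\rho^{1/8}$ on average in time. But the same inequality shows that $U_{2\rho}$ decays at most at the rate $\lambda$. Hence a solution that starts with much more mass than $\rho^{1/8}$ in $[0,\rho]$ cannot remain bounded.

The theorem of \cite{EV1} also includes existence, uniqueness and a continuation criterion. These are obtained there from a Schauder--Tikhonov argument and a separate uniqueness proof (see \cite{BE} for non-isotropic data). We keep the estimate of the gain term that \cite{EV1} adapts from Carleman \cite{Ca}, and combine it with the standard device of measuring differences in a weaker norm. One contraction estimate then gives both existence and uniqueness. No result from the literature is used in the proofs of Theorems \ref{main} and \ref{cond}.

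Section 2 contains the statements and Section 3 the local theory. In Section 4 we bound the collision terms from below, in Section 5 we derive the Riccati inequality, and in Section 6 we deduce blow-up. Section 7 treats weak solutions and improves the exponent $1/8$. The letters $c$, $C$ denote positive constants whose dependence on the parameters is indicated in each proof.

\section{Main results.}

\subsection{Mild solutions.}

Let $w_\gamma(\e)=(1+\e)^{-\gamma}$, and let $L^\infty_\gamma$ be the space of functions on $\mathbb R^+$ for which $\|f\|_\gamma=\|f/w_\gamma\|_{L^\infty}$ is finite. Equation \eqref{eq} reads $\partial_tf+a[f]f=J[f]$, where
\begin{align*}
a[f](\e_1)&=\iint Wf_2(1+f_3+f_4)\,d\e_3\,d\e_4,\\
J[f](\e_1)&=\iint Wf_3f_4(1+f_1+f_2)\,d\e_3\,d\e_4 .
\end{align*}

\begin{definition}\label{mild}
Let $\gamma>3$. A \emph{mild solution} on $[0,T)$ with initial datum $f_0$ is a function $f\in L^\infty_{loc}([0,T);L^\infty_\gamma)$ such that $f=\T f$, where
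\[
\T f(t)=f_0\,e^{-\int_0^ta[f(\tau)]d\tau}+\int_0^te^{-\int_s^ta[f(\tau)]d\tau}J[f(s)]\,ds .
\]
\end{definition}

Equivalently, $f(0)=f_0$ and, for almost every $\e$, the function $f(\cdot,\e)$ is locally Lipschitz and satisfies \eqref{eq} for almost every $t$.

\subsection{The blow-up theorem.}

Given $M>0$ and $E>0$, we set
\[
\lambda=M+\sqrt{ME},\qquad T_0=\frac1\lambda,\qquad A=\lambda^{1/2}M^{1/4}.
\]

\begin{theorem}\label{main}
Let $\gamma>3$, and let $f_0\in L^\infty_\gamma$ be nonnegative, with mass $M>0$ and energy $E>0$. Suppose that
\begin{equation}\label{hyp}
\int_0^\rho f_0(\e)\sqrt\e\,d\e>300\,A\,\rho^{1/8}\qquad\text{for some }\rho\in(0,1/2].
\end{equation}
Then \eqref{eq} has a unique mild solution with initial datum $f_0$. Its maximal time of existence satisfies $T_{\max}<T_0$, and
\[
\limsup_{t\to T_{\max}^-}\|f(t)\|_{L^\infty}=\infty .
\]
\end{theorem}

The main theorem of \cite{EV1} asserts that there are a universal $\theta_*>0$ and constants $\rho_0(M,E,\nu)$, $K^*(M,E,\nu)$, $T_0(M,E)$ such that this conclusion holds whenever $\nu>0$ and
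\begin{equation}\label{EVhyp}
\sup_{0<\rho\le\rho_0}\min\Big\{\inf_{0<R\le\rho}\frac1{\nu R^{3/2}}\int_0^Rg_0\,d\e,\ \frac1{K^*\rho^{\theta_*}}\int_0^\rho g_0\,d\e\Big\}\ge1 .
\end{equation}
It follows from Theorem \ref{main} with $\theta_*=1/8$, $\rho_0=1/2$ and $K^*=600A$. Indeed, by \eqref{EVhyp} the second entry of the minimum exceeds $1/2$ for some $\rho$, and this is \eqref{hyp}. The first entry is not needed.

\subsection{Weak solutions and condensation.}

We write $\varphi_j=\varphi(\e_j)$ and $\Delta\varphi=\varphi_3+\varphi_4-\varphi_1-\varphi_2$. For a nonnegative measure $g$ we define
\begin{align*}
\Q_2(g,\varphi)&=\iint\frac{g(d\e_1)g(d\e_2)}{\sqrt{\e_1\e_2}}\int_0^{\e_1+\e_2}\Phi\,(\varphi_3-\varphi_1)\,d\e_3,\\
\Q_3(g,\varphi)&=\iiint H_\varphi\,g(d\e_1)g(d\e_2)g(d\e_3),\qquad H_\varphi(\e_1,\e_2,\e_3)=\frac{\Phi\,\Delta\varphi}{\sqrt{\e_1\e_2\e_3}} .
\end{align*}

\begin{definition}\label{weak}
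A \emph{weak solution} on $[0,T)$ is a family $g_t$ of nonnegative measures on $[0,\infty)$, with constant finite mass and energy, such that for every $\varphi\in C_c^2([0,\infty))$ the function $\int\varphi\,dg_t$ is locally absolutely continuous on $[0,T)$ and
\begin{equation}\label{wf}
\frac d{dt}\int\varphi\,dg_t=\Q_2(g_t,\varphi)+\Q_3(g_t,\varphi)\qquad\text{for a.e. }t,
\end{equation}
with absolutely convergent integrals.
\end{definition}

This notion is due to Lu \cite{Lu1}, who extends the kernels by continuity to zero energies. We use \eqref{wf} only when $g_t(\{0\})=0$, so the extension plays no role. Conservation of mass and energy is not listed in the definition given in \cite{EV1}, but the proofs there use it.

\begin{theorem}\label{cond}
For $0<\theta<1/2$ and $M,E>0$ there is $K=K(\theta,M,E)$ with the following property. Let $g_t$ be a weak solution on $[0,T_0)$, with mass $M$ and energy $E$, such that
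\begin{equation}\label{hyp2}
g_0([0,\rho])>K\rho^\theta\qquad\text{for some }\rho\in(0,1/2].
\end{equation}
Then $g_t(\{0\})>0$ for all $t$ in a subset of $(0,T_0)$ of positive measure. Moreover, Theorem \ref{main} remains true with \eqref{hyp2} in place of \eqref{hyp}.
\end{theorem}

Our contribution lies in the proofs. The absence of $\nu$ and the threshold $1/2$ are already visible in the estimates of \cite{LL}.

\section{Local well-posedness.}

\subsection{Conservation laws.}

Let $\e_1=x$, $\e_2=y$, $u=\min\{x,y\}$ and $v=\max\{x,y\}$. As $\e_3$ runs through $[0,u]$, $[u,v]$ and $[v,u+v]$, the function $\Phi$ equals $\sqrt{\e_3}$, $\sqrt u$ and $\sqrt{u+v-\e_3}$ respectively. Therefore
\begin{equation}\label{k}
k(x,y):=\frac1{\sqrt{xy}}\int_0^{x+y}\!\Phi\,d\e_3=\sqrt v+\frac u{3\sqrt v},\qquad \sqrt x\le k(x,y)\le\sqrt x+\sqrt y .
\end{equation}

\begin{lemma}\label{conserv}
Let $f\ge0$ be a mild solution and $g=\sqrt\e f$. If $\varphi$ is continuous and $|\varphi|\le C(1+\e)$, then $\int\varphi g\,d\e$ is locally Lipschitz in time and \eqref{wf} holds, with absolutely convergent integrals. The mass and the energy are constant.
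\end{lemma}

\begin{proof}
By \eqref{k},
\begin{multline*}
\iiint\Phi f_1f_2(1+f_3+f_4)(1+\e_1+\e_2)\,d\e_1d\e_2d\e_3\\
\le2\big(1+2\|f\|_{L^\infty}\big)\Big(\int(1+\e)^2f\,d\e\Big)^2,
\end{multline*}
which is locally bounded in time because $\gamma>3$. The measure $\Phi\,d\e_1d\e_2d\e_3$ on the hyperplane $\e_1+\e_2=\e_3+\e_4$ is invariant under the exchanges $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. We may thus multiply \eqref{eq} by $\sqrt{\e_1}\varphi_1$, integrate, and apply the last exchange to the gain term:
\[
\frac d{dt}\int\varphi g\,d\e=\iiint\Phi f_1f_2(1+f_3+f_4)(\varphi_3-\varphi_1)\,d\e_1d\e_2d\e_3 .
\]
The quadratic part is $\Q_2$, and the first two exchanges turn the cubic part into $\Q_3$. They also allow us to replace $\varphi_3-\varphi_1$ by $\frac12\Delta\varphi$, which vanishes for $\varphi=1$ and $\varphi=\e$.
\end{proof}

\subsection{Estimating the gain and loss terms.}

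Given $\gamma>3$, we fix $\beta$ and $\sigma$ such that
\[
3<\beta<\gamma,\qquad \frac2{\beta-1}<\sigma<1 .
\]
All constants in this Section may depend on these numbers. We write $N(h)=\int\sqrt\e\,|h|\,d\e$ and $I(h)=\int(1+\e)|h|\,d\e$, so that $N(h)\le I(h)\le\|h\|_\beta\le\|h\|_\gamma$. With $x=\e_1$ we have
\[
\iint Wh_2\,d\e_3d\e_4=\int k(x,y)h(y)\sqrt y\,dy,\qquad\iint W|h_2v_3|\,d\e_3d\e_4\le I(h)I(v).
\]
Hence, if $f\ge0$ and $\|f\|_\gamma,\|\tilde f\|_\gamma\le B$, then \eqref{k} gives, with $C=C(B)$,
\begin{equation}\label{aest}
N(f)\sqrt x\le a[f]\le C(1+\sqrt x),\qquad|a[f]-a[\tilde f]|\le C(1+\sqrt x)\|f-\tilde f\|_\beta .
\end{equation}

\begin{lemma}\label{gain}
Let $f,\tilde f\in L^\infty_\gamma$ and $f\ge0$.

(i) If $I(f)\le B$, there is $L=L(B)>0$ such that
\[
J[f]\le\sigma\,(a[f]+L)\,\|f\|_\gamma\,w_\gamma .
\]

(ii) If $\|f\|_\gamma,\|\tilde f\|_\gamma\le B$ and $N(f)\ge\mu>0$, there is $L=L(B,\mu)>0$ such that
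\[
|J[f]-J[\tilde f]|+Bw_\gamma\,|a[f]-a[\tilde f]|\le\sigma\,(a[f]+L)\,\|f-\tilde f\|_\beta\,w_\beta .
\]
\end{lemma}

\begin{proof}
Let $x=\e_1$ and $\alpha\in\{\beta,\gamma\}$. By symmetry, $J[f]$ is twice the integral over $\Omega=\{0\le\e_4\le\e_3,\ \e_3+\e_4\ge x\}$. On $\Omega$ we have $\e_3\ge\max\{x-\e_4,x/2\}$, and in particular $w_\alpha(\e_3)\le2^\alpha w_\alpha(x)$. Splitting the integral at $\e_3=x$ we get
\[
\int_{\max\{x-\e_4,\,x/2\}}^\infty w_\alpha(\e_3)\,d\e_3\le\Big(\frac{1+x}{\alpha-1}+2^\alpha\e_4\Big)w_\alpha(x).
\]
Since $W\le\min\{1,\sqrt{\e_4/x}\}$, it follows that
\begin{equation}\label{quad}
2\iint_\Omega Ww_\alpha(\e_3)|h_4|\,d\e_3d\e_4\le\Big(\frac2{\alpha-1}N(h)\sqrt x+C\,I(h)\Big)w_\alpha(x).
\end{equation}
For the cubic terms, the bounds $W\le1$ and $w_\alpha(\e_3)\le2^\alpha w_\alpha(x)$ give
\begin{multline}\label{cub}
\iint_\Omega W|u_3v_4|\big(|h_1|+|h_2|\big)\,d\e_3d\e_4\\
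\le I(v)\big(I(u)\|h\|_\alpha+2^\alpha\|u\|_\alpha I(h)\big)w_\alpha(x).
\end{multline}
Taking $\alpha=\gamma$ and $u=v=h=f$, and using $N(f)\sqrt x\le a[f]$, we obtain (i).

To prove (ii), let $\delta=f-\tilde f$. Then
\[
|f_3f_4-\tilde f_3\tilde f_4|\le\|\delta\|_\beta\,w_\beta(\e_3)f_4+Bw_\gamma(\e_3)|\delta_4| .
\]
We apply \eqref{quad} with $\alpha=\beta$ to the first term and with $\alpha=\gamma$ to the second. The difference of the cubic terms is bounded by three integrals of the form \eqref{cub}, each with one factor $\delta$; for these we take $\alpha=\beta$. Together with \eqref{aest}, this bounds the left-hand side of (ii) by
\[
\Big(\frac2{\beta-1}N(f)\sqrt x+C+C\sqrt x\,(1+x)^{\beta-\gamma}\Big)\|\delta\|_\beta\,w_\beta(x),\qquad C=C(B).
\]
As $\beta<\gamma$, the last term in the bracket is at most $\big(\sigma-\frac2{\beta-1}\big)\mu\sqrt x+C(B,\mu)$. The bracket is therefore at most $\sigma(a[f]+L)$.
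\end{proof}

\subsection{Existence, uniqueness and continuation.}

\begin{theorem}\label{local}
Let $\gamma>3$, and let $f_0\in L^\infty_\gamma$ be nonnegative, with mass $M>0$. There is a unique mild solution with initial datum $f_0$, defined on a maximal interval $[0,T_{\max})$. It is nonnegative. If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}^-}\|f(t)\|_{L^\infty}=\infty$.
\end{theorem}

\begin{proof}
For a scalar function $u(t)$, a coefficient $a(t)\ge0$ and constants $D,L\ge0$, Duhamel's formula gives
\begin{equation}\label{ode}
|u'+au|\le D(a+L)e^{Lt}\quad\Longrightarrow\quad|u(t)|\le|u(0)|+De^{Lt},
\end{equation}
because $(\frac d{dt}+a)e^{Lt}=(a+L)e^{Lt}$.

\emph{Existence.} Take $B\ge2\|f_0\|_\gamma/(1-\sigma)$, and let $L$ be large enough for both parts of Lemma \ref{gain}, with $\mu=M/2$. Let $X$ be the set of measurable functions on $[0,T]\times\mathbb R^+$ with $0\le f\le Bw_\gamma$ and $N(f(t))\ge M/2$. It contains $f_0$, and it is complete for the distance
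\[
d(f,\tilde f)=\operatorname*{ess\,sup}_{0\le t\le T}\,e^{-Lt}\|f(t)-\tilde f(t)\|_\beta .
\]
For $f\in X$ we have $\T f\ge0$. Moreover \eqref{aest}, Lemma \ref{gain}(i) and \eqref{ode} give
\[
\big(1-CT(1+\sqrt\e)\big)f_0\le\T f\le\Big(\frac{1-\sigma}2+\sigma e^{LT}\Big)Bw_\gamma .
\]
Hence $\T X\subset X$ if $T=T(B,M)$ is small. For $f,\tilde f\in X$, the difference $u=\T f-\T\tilde f$ vanishes at $t=0$ and solves
\[
\partial_tu+a[f]u=J[f]-J[\tilde f]-(a[f]-a[\tilde f])\,\T\tilde f .
\]
Since $|\T\tilde f|\le Bw_\gamma$, Lemma \ref{gain}(ii) and \eqref{ode} yield
\begin{equation}\label{contr}
d(\T f,\T\tilde f)\le\sigma\,d(f,\tilde f).
\end{equation}
Thus $\T$ has a fixed point in $X$.

\emph{Uniqueness.} Let $f\ge0$ and $\tilde f$ be mild solutions with datum $f_0$, and let $B$ bound their $L^\infty_\gamma$ norms on a common interval $[0,T]$. By Lemma \ref{conserv}, $N(f(t))=M$. The proof of \eqref{contr} now applies without any restriction on $T$, and gives $f=\tilde f$. In particular the nonnegative solutions fit together into a maximal one.

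\emph{Continuation.} Suppose that $T_{\max}<\infty$ and that $\|f(t)\|_{L^\infty}$ is bounded on $[0,T_{\max})$. Then so is $I(f(t))\le2\|f(t)\|_{L^\infty}+2E$, and Lemma \ref{gain}(i) holds with one constant $L$ on the whole interval. For $T<T_{\max}$, the finite number $D=\sup_{t\le T}e^{-Lt}\|f(t)\|_\gamma$ satisfies $D\le\|f_0\|_\gamma+\sigma D$, by \eqref{ode}. Hence $\|f(t)\|_\gamma$ is bounded on $[0,T_{\max})$. The existence time found above depends only on such a bound and on $M$. Restarting close to $T_{\max}$ we therefore extend the solution beyond $T_{\max}$, a contradiction.
\end{proof}

\section{Monotonicity for convex test functions.}

For $r>0$ we denote by $S_r$ the shell $(r,2r]$. The next Proposition is Lu's monotonicity property, in which we retain the collisions involving two energies in $S_r$.

\begin{proposition}\label{mono}
Let $g$ be a nonnegative measure on $(0,\infty)$ with mass $M$ and energy $E$. Let $0<r\le1$ and $m=g(S_r)$. Let $\varphi\ge0$ be a continuous convex function on $[0,\infty)$ that vanishes on $[r,\infty)$, and suppose that $\Q_3(g,\varphi)$ converges absolutely. Then
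\begin{align}
\Q_2(g,\varphi)&\ge\frac{m^2}{2r}\int_0^r\varphi(x)\sqrt x\,dx-\lambda\int\varphi\,dg,\label{Q2}\\
\Q_3(g,\varphi)&\ge\frac1{2r}\int_{(0,r]}g(dx)\iint_{S_r\times S_r}\varphi\big(x+|y-z|\big)\,g(dy)g(dz).\label{Q3}
\end{align}
\end{proposition}

\begin{proof}
In the part of $\Q_2$ containing $\varphi_3$ we keep only $\e_1,\e_2\in S_r$ and $\e_3\le r$. There $\Phi=\sqrt{\e_3}$ and $\sqrt{\e_1\e_2}\le2r$, which gives the first term of \eqref{Q2}. The part containing $\varphi_1$ equals $-\iint\varphi(x)k(x,y)\,g(dx)g(dy)$. For $x\le1$, \eqref{k} gives $\int k(x,y)\,g(dy)\le M+\sqrt{ME}=\lambda$. This proves \eqref{Q2}.

The kernel $H_\varphi$ is symmetric in its first two arguments. Hence
\[
G(x,y,z)=H_\varphi(x,y,z)+H_\varphi(y,z,x)+H_\varphi(x,z,y)
\]
is symmetric in all three, and $\Q_3=\frac13\iiint G\,dg\,dg\,dg$. Let $0<x\le y\le z$. The first term of $G$ vanishes if $x+y\le z$. Otherwise it is nonnegative by convexity, since $x+y-z\le x\le y\le z$ and the outer pair has the same sum as the inner pair. In the other two terms $\Phi=\sqrt x$, and the values of $\Delta\varphi$ are
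\[
\varphi(x)+\varphi(y+z-x)-\varphi(y)-\varphi(z),\qquad\varphi(y)+\varphi(x+z-y)-\varphi(x)-\varphi(z).
\]
Adding them and using convexity again, we find
\[
G(x,y,z)\ge\frac{\varphi(z+y-x)+\varphi(z-y+x)-2\varphi(z)}{\sqrt{yz}}\ge0 .
\]
We may therefore restrict the integral of $G$ to the three disjoint sets where one variable lies in $(0,r]$ and the other two in $S_r$. They contribute equally. If $x\le r<y\le z\le2r$, then $\varphi(z)=0$, so that $G\ge\varphi(x+z-y)/(2r)$. This proves \eqref{Q3}.
\end{proof}

\section{Estimating the mass in a shell.}

The right-hand side of \eqref{Q3} counts pairs of nearby energies in $S_r$. There are always many such pairs, however the mass is distributed.

\begin{lemma}\label{pairs}
If $g$ is a finite nonnegative measure, $m=g(S_r)$ and $0\le s\le r$, then
\[
\iint_{S_r\times S_r}\big(s-|y-z|\big)_+\,g(dy)g(dz)\ge\frac{s^2m^2}{2r}.
\]
\end{lemma}

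\begin{proof}
The integrand is the length of $[y-s,y]\cap[z-s,z]$. The left-hand side thus equals $\int h^2du$, where $h(u)=\int_{S_r}\mathbf 1_{[y-s,y]}(u)\,g(dy)$. The function $h$ is supported in $[0,2r]$ and has integral $sm$, so the claim is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{riccati}
Let $f\ge0$ be a mild solution on $[0,T)$ with mass $M>0$ and energy $E$. Let $0<r\le1$, let $U_r$, $m_r$ be as in \eqref{Um}, and let $b=(M/2)^{1/2}r^{7/4}$. Then
\begin{equation}\label{ric}
U_r'\ge\frac{m_r^2}{4Mr^2}\,\big(U_r^2+b^2\big)-\lambda U_r\qquad\text{for a.e. }t,
\end{equation}
and
\begin{equation}\label{shell}
\int_0^Tm_r^2\,dt\le2\sqrt{2M}\,(\pi+\lambda T)\,r^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{conserv} and Proposition \ref{mono} with $\varphi(x)=(r-x)_+$. By Lemma \ref{pairs} with $s=r-x$, and by the Cauchy--Schwarz inequality,
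\[
\Q_3\ge\frac{m_r^2}{4r^2}\int(r-x)_+^2\,g(dx)\ge\frac{m_r^2\,U_r^2}{4Mr^2}.
\]
Since $\int_0^r(r-x)\sqrt x\,dx=\frac4{15}r^{5/2}\ge\frac14r^{5/2}$, we also have
\[
\Q_2\ge\frac{m_r^2\,r^{3/2}}8-\lambda U_r=\frac{m_r^2\,b^2}{4Mr^2}-\lambda U_r .
\]
The sum of these inequalities is \eqref{ric}. Using $2bU_r\le U_r^2+b^2$ we deduce
\[
\frac d{dt}\arctan\frac{U_r}b=\frac{b\,U_r'}{U_r^2+b^2}\ge\frac{m_r^2}{4\sqrt{2M}\,r^{1/4}}-\frac\lambda2 .
\]
The arctangent stays in $[0,\pi/2)$, so integration in time gives \eqref{shell}.
\end{proof}

\section{End of the proof of Theorem \ref{main}.}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local} it suffices to show that $T_{\max}<T_0$. Suppose instead that the solution exists on $[0,T_0)$, and recall that $\lambda T_0=1$.

By \eqref{ric}, $U_{2\rho}'\ge-\lambda U_{2\rho}$. Hence, for $t<T_0$,
\[
\int_0^{2\rho}g(t,\e)\,d\e\ge\frac{U_{2\rho}(t)}{2\rho}\ge\frac{U_{2\rho}(0)}{2e\rho}\ge\frac16\int_0^\rho g_0\,d\e .
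\]
On the other hand $2\sqrt2\,(\pi+1)<16$, so \eqref{shell} gives
\[
\frac1{T_0}\int_0^{T_0}m_r\,dt\le\Big(\frac1{T_0}\int_0^{T_0}m_r^2\,dt\Big)^{1/2}\le4A\,r^{1/8}.
\]
The interval $(0,2\rho]$ is the union of the shells $S_r$ with $r=2^{-j}\rho$, $j\ge0$. Therefore
\[
\frac16\int_0^\rho g_0\,d\e\le\frac1{T_0}\int_0^{T_0}\!\!\int_0^{2\rho}g\,d\e\,dt\le4A\rho^{1/8}\sum_{j\ge0}2^{-j/8}\le50A\rho^{1/8},
\]
which contradicts \eqref{hyp}.
\end{proof}

\section{Condensation in finite time.}

The shells cover every small energy except $\e=0$, so the preceding argument applies to measures without an atom at the origin. We repeat it with a power of the test function. This power is admissible in Definition \ref{weak}, and it also improves the exponent.

\begin{proof}[Proof of Theorem \ref{cond}]
Suppose that $g_t(\{0\})=0$ for almost every $t\in(0,T_0)$. Fix an integer $p\ge3$ with $1-\frac3{2p+2}\ge2\theta$. The constants $c$, $C$ below depend only on $\theta$, $M$ and $E$. For $0<r\le1$ let
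\[
\varphi(x)=(1-x/r)_+^p,\qquad U=\int\varphi\,dg_t,\qquad m_r=g_t(S_r).
\]
For $s,u\ge0$ we have $(s-u)_+^p\ge(s/2)^{p-1}(s/2-u)_+$. We use this in \eqref{Q3} with $s=r-x$ and $u=|y-z|$. Lemma \ref{pairs} and H\"older's inequality then give
\[
\Q_3\ge c\,\frac{m_r^2}r\int\varphi^{1+1/p}\,dg_t\ge c\,\frac{m_r^2}r\,U^{1+1/p},
\]
while \eqref{Q2} gives $\Q_2\ge c\,m_r^2\,r^{1/2}-\lambda U$. Define $b$ by $b^{1+1/p}=r^{3/2}$ and set $V=U+b$. Then, for almost every $t$,
\[
V'\ge c\,\frac{m_r^2}r\,V^{1+1/p}-\lambda V,\qquad\text{that is,}\qquad-p\,\big(V^{-1/p}\big)'\ge c\,\frac{m_r^2}r-\lambda V^{-1/p}.
\]
Since $0<V^{-1/p}\le b^{-1/p}=r^{-3/(2p+2)}$, integration yields $\int_0^{T_0}m_r^2\,dt\le Cr^{2\theta}$. Summing over the shells as in Section 6, we obtain
\[
\frac1{T_0}\int_0^{T_0}g_t\big([0,2\rho]\big)\,dt=\frac1{T_0}\int_0^{T_0}g_t\big((0,2\rho]\big)\,dt\le C\rho^\theta .
\]
On the other hand, the inequality $U'\ge-\lambda U$ with $r=2\rho$ gives
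\[
g_t([0,2\rho])\ge U(t)\ge e^{-1}2^{-p}\,g_0([0,\rho]),\qquad t<T_0 .
\]
These two bounds contradict \eqref{hyp2} if $K=2^peC$. This proves the first assertion.

By Lemma \ref{conserv}, a nonnegative mild solution on $[0,T_0)$ defines a weak solution without atoms. Hence \eqref{hyp2} forces $T_{\max}<T_0$, and Theorem \ref{local} gives the second assertion.
\end{proof}

\begin{remark}
Theorem \ref{cond} fails for $\theta>1/2$. The Bose--Einstein distribution $g=\sqrt\e/(e^\e-1)$ is a stationary weak solution (cf. \cite{Lu1}). It has no atom, and $g([0,\rho])\sim2\sqrt\rho$ as $\rho\to0$.
\end{remark}

\begin{remark}
As in \cite{EV1}, one obtains solutions that are bounded at first and condense later. By \cite[Theorem 2]{Lu1}, every nonnegative measure with finite mass and energy is the initial datum of a weak solution on $[0,\infty)$. Let $f_0\in L^\infty_\gamma$ be nonnegative and satisfy \eqref{hyp2}. Follow the mild solution up to a time $T_*\in(0,T_{\max})$, and continue it by Lu's theorem. By Theorem \ref{cond}, the resulting weak solution has an atom at the origin at some time in $(T_*,T_0)$.
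\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} M. Briant, A. Einav, On the Cauchy problem for the homogeneous Boltzmann--Nordheim equation for bosons: local existence, uniqueness and creation of moments. J. Stat. Phys. 163 (2016), 1108--1156.

\bibitem{CL1} S. Cai, X. Lu, The spatially homogeneous Boltzmann equation for Bose--Einstein particles: rate of strong convergence to equilibrium. J. Stat. Phys. 175 (2019), 289--350.

\bibitem{CL2} S. Cai, X. Lu, Convergence and non-convergence to Bose--Einstein condensation. arXiv:2501.10073.

\bibitem{Ca} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann. Acta Math. 60 (1933), 91--146.

\bibitem{EV1} M. Escobedo, J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation. Invent. Math. 200 (2015), 761--847. arXiv:1206.5410.

\bibitem{EV2} M. Escobedo, J. J. L. Vel\'azquez, On the blow up and condensation of supercritical solutions of the Nordheim equation for bosons. Comm. Math. Phys. 330 (2014), 331--365.

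\bibitem{JPR} C. Josserand, Y. Pomeau, S. Rica, Self-similar singularities in the kinetics of condensation. J. Low Temp. Phys. 145 (2006), 231--265.

\bibitem{Lu1} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles. J. Stat. Phys. 116 (2004), 1597--1649.

\bibitem{Lu2} X. Lu, The Boltzmann equation for Bose--Einstein particles: condensation in finite time. J. Stat. Phys. 150 (2013), 1138--1176.

\bibitem{Lu3} X. Lu, The Boltzmann equation for Bose--Einstein particles: regularity and condensation. J. Stat. Phys. 156 (2014), 493--545.

\bibitem{LL} S. Luo, J.-G. Liu, Bose--Einstein condensation without an initial low-energy concentration assumption. arXiv:2609.01436.

\bibitem{Nor} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity. Proc. Roy. Soc. London A 119 (1928), 689--698.

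\bibitem{ST} D. V. Semikoz, I. I. Tkachev, Condensation of bosons in the kinetic regime. Phys. Rev. D 55 (1997), 489--502.

\end{thebibliography}

\end{document}
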